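\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\hM}{\widehat M}
\newcommand{\tL}{\widetilde L}
\newcommand{\Jac}{\mathcal J}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\pr}{\mathit{pr}}

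\title{Hedlund's theorem for the foliated geodesic flow:\\ an entropy criterion and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unstable, or horospherical, foliation of the geodesic flow tangent to a compact lamination with negatively curved leaves. Mart\'inez, Matsumoto and Verjovsky asked, for laminations by hyperbolic surfaces, whether it is minimal as soon as the center-unstable foliation is. We show that the answer is negative, even when the flow has a unique Gibbs $u$-state and this state is totally invariant.

In the opposite direction, we prove that the unstable foliation of a minimal lamination is minimal whenever the transverse entropy is less than half the expansion rate of unstable volume. The dimension and the topology of the leaves are arbitrary, and so is the transverse structure. For suspensions, the same bound forces every measure having the conditional measures of a Gibbs $u$-state to be invariant under the flow.
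\end{abstract}

\section{Introduction}

Let $(M,\F)$ be a compact lamination with leaves of dimension $d\geq2$, for instance a foliation of a closed manifold. We equip it with a \emph{negatively curved leafwise metric}: every leaf has a smooth metric of negative sectional curvature, and these metrics depend continuously on the transverse parameter in the $C^\infty$ topology. The unit vectors tangent to the leaves form a compact space $\hM$, on which the \emph{foliated geodesic flow} $G_t$ acts. This flow has stable and unstable foliations $\W^s$ and $\W^u$, whose saturations by the flow are denoted by $\W^{cs}$ and $\W^{cu}$. An unstable leaf is the outward normal field of a horosphere. When the leaves are hyperbolic surfaces, the leaves of $\W^u$ are the orbits of the horocycle flow and those of $\W^{cu}$ are the orbits of the affine group.

The statistics of $G_t$ are described by its \emph{Gibbs $u$-states}, the invariant probability measures with Lebesgue disintegration along $\W^u$. Alvarez \cite{Al} developed their theory in this generality. Alvarez and Yang \cite{AlY} used it to find the SRB measures of transversally conformal foliations, in the spirit of Deroin and Kleptsyn \cite{DK}. Gibbs $u$-states are built by pushing an unstable disc forward \emph{and averaging in time}, so they describe center-unstable leaves. In this paper we ask what happens to a single unstable leaf.

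For a closed manifold the answer is classical. The foliation $\W^u$ is minimal (Hedlund \cite{He}, Eberlein \cite{Eb}) and uniquely ergodic (Furstenberg \cite{Fu}, Bowen--Marcus \cite{BM}). For laminations, minimality of $\F$ is not enough. If $\F$ is itself the center-unstable foliation of a geodesic flow, then every leaf has a preferred point at infinity, and the vectors coming from these points form a proper compact $\W^{cu}$-saturated set. Mart\'inez, Matsumoto and Verjovsky \cite{MMV} asked whether obstructions of this kind are the only ones.

\begin{question}
For a compact lamination by hyperbolic surfaces, does minimality of $\W^{cu}$ imply minimality of $\W^u$?
\end{question}

They proved that $\W^u$ is then transitive, provided some leaf is not simply connected. Matsumoto \cite{Mat2} answered the question positively in codimension one. Other positive answers, due to Alcalde Cuesta, Dal'Bo, Mart\'inez, Matsumoto and Verjovsky, concern homogeneous foliations \cite{AD}, Riemannian foliations \cite{Mat2,ADMV2}, and laminations having a leaf with a suitable essential loop \cite{ADMV1}. All these results are about two-dimensional leaves. To our knowledge the general question has remained open.

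\paragraph{An entropy criterion.}
Our first theorem compares two growth rates. The first is the \emph{transverse entropy} $h(\F)$. It is the exponential growth rate of the number of leafwise balls of radius $R$ that can be told apart at a fixed precision (Definition \ref{d:entropy}). For foliations it is at most the geometric entropy of Ghys, Langevin and Walczak \cite{GLW}. The second is
$$\chi=\lim_{t\to\infty}\frac1t\inf_{v\in\hM}\log\Jac^u_t(v),$$
where $\Jac^u_t$ is the Jacobian of $G_t$ along $\W^u$. If the curvature is at most $-a^2$, then $\chi\geq(d-1)a$. For hyperbolic leaves, $\chi=d-1$.

\begin{maintheorem}\label{t:hedlund}
Let $(M,\F)$ be a compact lamination with a negatively curved leafwise metric, and assume that $h(\F)<\chi/2$. Then the minimal sets of $\W^u$ are exactly the unit tangent bundles of the minimal sets of $\F$. In particular, if $\F$ is minimal, then every unstable leaf is dense in $\hM$.
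\end{maintheorem}

Minimality of $\W^{cu}$ is part of the conclusion here, and all the leaves may be simply connected. The hypothesis is easy to test on smooth foliations (Remark \ref{r:smooth}).

\begin{maincoro}\label{c:smooth}
Let $\F$ be a minimal smooth foliation of codimension $q$ of a closed manifold, with a negatively curved leafwise metric. Assume that holonomy maps along paths of length $R$ have derivatives bounded by $Ce^{\lambda R}$, where $q\lambda<\chi/2$. Then $\W^u$ is minimal.
\end{maincoro}

This covers all minimal Riemannian foliations with negatively curved leaves. It also covers the suspension, over a closed negatively curved manifold, of every minimal smooth action whose generators are sufficiently $C^1$-close to isometries.

\paragraph{Removing the time average.}
Call \emph{$u$-measure} a probability measure on $\hM$, not necessarily invariant, whose conditional measures along $\W^u$ are those of a Gibbs $u$-state (see \eqref{e:density}). For hyperbolic surfaces, these are the measures invariant under the horocycle flow. By a \emph{suspension} we mean a lamination $(X\times\Omega)/\Gamma$ with its natural leafwise metric. Here $X$ is the universal cover of a closed negatively curved manifold $B$, and $\Gamma=\pi_1(B)$ acts by homeomorphisms on a compact metric space $\Omega$.

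\begin{maintheorem}\label{t:measures}
Let $(M,\F)$ be a suspension with $h(\F)<\chi/2$. Then every $u$-measure is a Gibbs $u$-state. In particular, if $G_t$ has a unique Gibbs $u$-state $\mu$, then for every unstable disc $D$, with normalized volume $\Leb_D$, we have $G_{t*}\Leb_D\to\mu$ as $t\to\infty$.
\end{maintheorem}

When $B$ is a hyperbolic surface, Gibbs $u$-states correspond to harmonic measures \cite{Al}. So below the entropy bound, the horocycle flow of a suspension is uniquely ergodic if and only if the lamination has a unique harmonic measure.

\paragraph{A counterexample.}
Without a bound on the entropy, both theorems fail, and the answer to the Question is negative. Recall that a measure on $\hM$ is \emph{totally invariant} if it is locally the product of the Liouville measure and a transverse invariant measure.

\begin{maintheorem}\label{t:example}
Let $B$ be a closed negatively curved manifold with residually finite fundamental group, for instance a closed hyperbolic surface. There is a minimal action of $\pi_1(B)$ on a Cantor set whose suspension has the following properties.
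\begin{enumerate}
\item The flow $G_t$ has a unique Gibbs $u$-state. This state is totally invariant and has full support.
\item The foliation $\W^{cu}$ is minimal.
\item The foliation $\W^u$ is not minimal, and some $u$-measure is not a Gibbs $u$-state.
\end{enumerate}
\end{maintheorem}

The exceptional horospheres are invisible to the ergodic theory of the flow. Indeed, the example is an extension of a tower of finite covers of $B$, and the factor map induces a bijection between the $G_t$-invariant measures of the two systems (Proposition \ref{p:invisible}).

\paragraph{Generic unstable leaves.}
A weaker form of Hedlund's theorem needs no hypothesis on the entropy or on the topology of the leaves.

\begin{maintheorem}\label{t:transitive}
Let $(M,\F)$ be a compact lamination with a negatively curved leafwise metric. If $\W^{cu}$ is minimal, then the vectors whose unstable leaf is dense form a residual subset of $\hM$.
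\end{maintheorem}

\paragraph{Scope and sources.}
The lamination of Theorem \ref{t:example} has Cantor transversals. For smooth foliations of closed manifolds with large entropy, we do not settle the Question. We do not know whether the constant $1/2$ is optimal. Nor do we settle the problem of SRB measures for non-conformal foliations raised in \cite{AlY}.

The fact that nearby horospheres drift apart in the flow direction is the shearing mechanism of Ratner \cite{Ra}. The recurrence argument at the end of \S\ref{s:saturation} is close to Matsumoto's dichotomy for harmonic measures \cite{Mat1}. The example is a variation on Toeplitz constructions over residually finite groups \cite{CP}. The main new tool is Proposition \ref{p:branching}, which turns a bound on the entropy into a supply of horospheres to which shearing applies.

\paragraph{Organization of the paper.}
Section \ref{s:prelim} contains the geometric preliminaries and the definition of the entropy. Section \ref{s:branching} proves the counting estimate. Theorems \ref{t:hedlund}, \ref{t:measures} and \ref{t:transitive} are proved in Sections \ref{s:minimal}, \ref{s:measures} and \ref{s:transitive}. Section \ref{s:example} constructs the counterexample, and does not depend on Sections \ref{s:branching} to \ref{s:transitive}, except for the standard facts recalled in \S\ref{s:umeasures}.

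\section{Laminations with negatively curved leaves}\label{s:prelim}

\subsection{Horospheres and Gibbs $u$-states}

\paragraph{Notation.}
By compactness, the curvature of the leaves lies in an interval $[-b^2,-a^2]$ with $a>0$, and their injectivity radius is bounded below. The letter $C$ denotes constants that depend only on the lamination and its metric, unless we say otherwise.

We mostly work in universal covers $\tL$ of leaves, where $d(\cdot,\cdot)$ denotes the Riemannian distance. A vector of $T^1\tL$ and its image in $\hM$ are denoted by the same letter. We fix a metric $\dist$ on $\hM$ that defines its topology, and write $\pr$ for the basepoint projection.

A vector $v\in T^1\tL$ has two endpoints $v^\pm$ at infinity, and we call $v^-$ its \emph{center}. Let $\beta_v$ be the Busemann function at $v^-$, normalized by $\beta_v(\pr\, G_tv)=t$. The gradient $\nabla\beta_v(x)$ is the vector at $x$ with center $v^-$, and
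\begin{equation}\label{e:gradient}
\nabla\beta_v(x)\in G_{\beta_v(x)}W^u(v).
\end{equation}

We use the following standard consequences of comparison with curvature $-a^2$; see \cite{BH}.

\begin{lemma}\label{l:comparison}
Let $\beta$ be a Busemann function at a point $\xi$ at infinity, and let $x,z\in\tL$.
\begin{enumerate}
\item If $\beta(z)\leq\beta(x)+\lambda$, then the angle $\theta$ at $x$ between $z$ and $\xi$ satisfies
$$(1-\cos\theta)\sinh\big(a\,d(x,z)\big)\leq e^{a\lambda}.$$
\item If $0\leq 2t\leq d(x,z)+\beta(x)-\beta(z)$, then the points at distance $t$ from $x$ on $[x,z]$ and on $[x,\xi)$ are within $C$ of each other.
\item If $\sigma,\sigma'$ are unit speed geodesics with $\sigma(0)=\sigma'(0)$, then the ratio
$\sinh\big(\tfrac a2 d(\sigma(t),\sigma'(t))\big)/\sinh(at)$ is nondecreasing for $t>0$.
\end{enumerate}
\end{lemma}

By (3), the distance $d(\sigma(t),\sigma'(t))$ is nondecreasing. If it exceeds $1$ at time $k+1$, then it tends to infinity with $t-k$, uniformly. We fix $T$ such that it is then at least $2$ at time $k+T$.

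\paragraph{Gibbs $u$-states.}
The following is \cite[Theorem 4.2]{Al}. It applies to laminations by \cite[Remark 2.1]{Al}.

\begin{theorem}[Alvarez]\label{t:alvarez}
For every unstable disc $D$, the accumulation points of $\frac1t\int_0^tG_{s*}\Leb_D\,ds$ as $t\to\infty$ are Gibbs $u$-states. Ergodic components of Gibbs $u$-states are Gibbs $u$-states. The densities $\psi$ of a Gibbs $u$-state in local unstable manifolds satisfy
\begin{equation}\label{e:density}
\frac{\psi(z_2)}{\psi(z_1)}=\lim_{t\to\infty}\frac{\Jac^u_{-t}(z_2)}{\Jac^u_{-t}(z_1)},
\end{equation}
and their logarithms are uniformly bounded.
\end{theorem}

In particular, the support of a Gibbs $u$-state is $\W^u$-saturated, and every nonempty compact $\W^{cu}$-saturated set carries a Gibbs $u$-state.

\subsection{Transverse entropy}

For a point $x\in M$, we regard $x$ as the base point of the universal cover $\tL_x$ of its leaf. For a local diffeomorphism $\varphi$ and a unit vector $v$, put $\varphi_*v=D\varphi(v)/\|D\varphi(v)\|$.

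\begin{defi}\label{d:entropy}
An \emph{$(R,\eps)$-shadowing} from $x\in M$ to $x_0\in M$ is a smooth map $\varphi$ from the ball $B(x,R)\subset\tL_x$ to $\tL_{x_0}$, with $\varphi(x)=x_0$, such that every unit vector $v$ based in the ball satisfies
$$e^{-\eps}\leq\|D\varphi(v)\|\leq e^\eps,\qquad\|\nabla D\varphi(v,v)\|\leq\eps,\qquad\dist(v,\varphi_*v)\leq\eps.$$
Let $N(R,\eps)$ be the least cardinality of a set $\mathcal E\subset M$ such that every point of $M$ has an $(R,\eps)$-shadowing to a point of $\mathcal E$. The \emph{transverse entropy} is
$$h(\F)=\sup_{\eps>0}\ \limsup_{R\to\infty}\frac1R\log N(R,\eps).$$
\end{defi}

\begin{rem}\label{r:smooth}
Let $\F$ be a smooth foliation of a closed manifold. Suppose that two points of a transversal stay $\delta$-close under the holonomy along all paths of length at most $R+1$ starting at the first one. Projecting one leaf to the other along the normal directions gives an $(R,\eps)$-shadowing, where $\eps\to0$ as $\delta\to0$, uniformly in $R$. Nearby points of one plaque are related by a shadowing as well. Hence $h(\F)$ is at most the geometric entropy of \cite{GLW}.

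If the derivatives of holonomy maps grow at most like $e^{\lambda R}$ and $\lambda'>\lambda$, then transverse points at distance less than $ce^{-\lambda'R}$ stay $\delta$-close in this sense, with $c=c(\delta,\lambda')>0$. So $h(\F)\leq q\lambda$ in codimension $q$, and Corollary \ref{c:smooth} follows from Theorem \ref{t:hedlund}.
\end{rem}

\begin{lemma}\label{l:shadowing}
There is $r_0\in(0,1)$ such that the following holds for all small $\eps$ and all $R$. Let $\varphi$ be an $(R,\eps)$-shadowing from $x$ to $x_0$.
\begin{enumerate}
\item The image of a geodesic segment, with its unit tangent vectors, stays within $C\eps$ of the geodesic segment with the same endpoints. The nearest point projection between the two is $e^{C\eps}$-bi-Lipschitz.
\item The map $\varphi$ is an $e^{C\eps}$-bi-Lipschitz embedding, and its image contains $B(x_0,e^{-C\eps}R)$.
\item Let $\varphi'$ be another such shadowing, from a ball of the same cover $\tL_x$ to $\tL_{x_0}$. If $c$ is a path in both domains and $d(\varphi\circ c,\varphi'\circ c)<r_0$ at one point of $c$, then this inequality holds all along $c$.
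\end{enumerate}
\end{lemma}

\begin{proof}
The image of a geodesic has speed $1+O(\eps)$ and acceleration at most $\eps$. Let $\rho$ be the distance to the complete geodesic through its endpoints. Orthogonally to $\nabla\rho$, the Hessian of $\rho$ is at least $a\tanh(a\rho)$. At a maximum of $\rho$ along the curve we therefore have $\rho\leq C\eps$. As the acceleration is small, the tangent vectors are $C\eps$-close too. This proves (1), and the bi-Lipschitz bound follows. The map $\varphi$ is open on the interior of the ball and sends the boundary outside $B(x_0,e^{-C\eps}R)$, which gives (2).

Choose $r_0$ smaller than the injectivity radius of the leaves. By compactness, two points at distance exactly $r_0$ in a cover $\tL$ have projections to $M$ which are a definite distance apart. On the other hand, the projections of $\varphi(c(t))$ and $\varphi'(c(t))$ are both close to that of $c(t)$. So for small $\eps$ their distance in $\tL_{x_0}$ never equals $r_0$. This proves (3).
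\end{proof}

By (2), if $\varphi$ and $\varphi'$ are $(R,\eps)$-shadowings to the same point, then $\varphi'^{-1}\circ\varphi$ is an $(e^{-C\eps}R,C\eps)$-shadowing.

\section{Branching of backward orbits}\label{s:branching}

In Sections \ref{s:branching} to \ref{s:measures} we assume that $h(\F)<\chi/2$. We fix $\delta\in(0,1)$ such that
$$(2+\delta)h(\F)<\chi.$$

\paragraph{Strategy.}
An unstable disc pushed for a time $r$ has volume at least about $e^{\chi r}$. The number of balls of radius $(2+\delta)r$ that can be told apart is much smaller. So many points of the pushed disc have almost the same large neighbourhood. We transport their backward orbits to one reference leaf and show that they form a tree with many branch points.

\paragraph{The reference geodesics.}
Fix a small radius, so that every unstable disc $D=D(w)$ of this radius, centered at $w\in\hM$, projects to a set of diameter less than $r_0/10$. We lift $D$ to the universal cover $\tL$ of its leaf. Let $\eps$ be small, let $r$ be a large integer, and set
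$$R=(2+\delta)r,\qquad D_r=G_r(D).$$
Let $\mathcal E$ be a set realizing $N(R,\eps)$. For each $y\in D_r$ choose a point $x_0(y)\in\mathcal E$ and an $(R,\eps)$-shadowing $\varphi_y$ from $\pr\,y$ to $x_0(y)$. We say that $y$ and $y'$ are \emph{companions} if $x_0(y)=x_0(y')$.

Let $\sigma_y$ be the unit speed geodesic of $\tL_{x_0(y)}$ which starts at $x_0(y)$ and passes through $\varphi_y(\pr\, G_{-2r}y)$. By Lemma \ref{l:shadowing} there is an increasing $e^{C\eps}$-bi-Lipschitz function $s_y$ on $[0,2r]$, with $s_y(0)=0$, such that
\begin{equation}\label{e:axis}
\varphi_{y*}(G_{-t}y)\ \text{ is within $C\eps$ of }\ -\dot\sigma_y(s_y(t))\qquad(0\leq t\leq2r).
\end{equation}

Suppose that we are also given arbitrary sets $\G_0,\dots,\G_{r-1}\subset D_r$. In Section \ref{s:minimal} they will all be equal to $D_r$.

\begin{defi}
A point $y\in\G_k$ \emph{branches at time $k$} if it has a companion $y'\in\G_k$ such that
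$$d(\sigma_y(k),\sigma_{y'}(k))\leq1<d(\sigma_y(k+1),\sigma_{y'}(k+1)).$$
For $y\in D_r$, let $K(y)$ be the set of $k\in\{0,\dots,r-1\}$ such that $y\notin\G_k$ or $y$ branches at time $k$.
\end{defi}

\begin{proposition}\label{p:branching}
There is $\kappa>0$ with the following property. For every sufficiently small $\eps$, the outer $\Leb_D$-measure of
$$\{v\in D:\ \#K(G_rv)\leq\kappa r\}$$
tends to $0$ as $r\to\infty$, uniformly in $w$, in the sets $\G_k$ and in the choices made above.
\end{proposition}

\begin{proof}
Partition each cover $\tL_{x_0}$, $x_0\in\mathcal E$, into cells of diameter at most $1$, so that every ball of radius $2$ meets at most $A$ cells. By bounded geometry, $A$ can be taken independent of $x_0$. The \emph{code} of $y$ consists of the point $x_0(y)$, the set $K(y)$, and the cells containing $\sigma_y(k+1)$ for $k\in K(y)$.

\emph{Step 1. Counting the codes.} Suppose that $y,y'$ are companions, that $K(y)=K(y')=K$, and that their cells agree for all times of $K$ less than $j$. We claim that $d(\sigma_y(k),\sigma_{y'}(k))\leq1$ for $k\leq j$. This holds for $k=0$. Assume it for some $k<j$. If $k\in K$, then the two points at time $k+1$ lie in the same cell. If $k\notin K$, then $y,y'\in\G_k$ and $y$ does not branch at time $k$. In both cases the inequality holds at time $k+1$.

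Consequently, once $x_0$, $K$ and the earlier cells are known, the next cell meets a fixed ball of radius $2$. There are at most $A$ possibilities for it. The number of codes with $\#K\leq\kappa r$ is thus at most
$$N(R,\eps)\sum_{j\leq\kappa r}\binom rjA^j\leq N(R,\eps)\,e^{c(\kappa)r},$$
where $c(\kappa)\to0$ as $\kappa\to0$.

\emph{Step 2. The points with a given code.} For these points, the $\sigma_y(r)$ are within $1$ of each other. By \eqref{e:axis}, the points $p_y=\varphi_y(\pr\, G_{-r}y)$ lie in a ball of radius $C\eps r+2$. Cover this ball by at most $Ce^{C\eps r}$ balls of radius $r_0/10$.

Suppose that $p_y$ and $p_{y'}$ lie in the same small ball, and put $x=\pr\, G_{-r}y$. The point $x$ is within $r_0/10$ of $\pr\, G_{-r}y'$, so $d(\varphi_y(x),\varphi_{y'}(x))<r_0$. The geodesic from $x$ to $\pr\,y$ stays within $2r+1<R$ of $\pr\,y'$. Hence it lies in the domains of both shadowings. Lemma \ref{l:shadowing}(3) shows that $\varphi_{y'}(\pr\,y)$ is within $r_0$ of $\varphi_y(\pr\,y)=x_0=\varphi_{y'}(\pr\,y')$. Therefore $d(\pr\,y,\pr\,y')<2r_0$.

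Since $y$ and $y'$ lie on the same unstable leaf of $T^1\tL$, their distance inside this leaf is at most $C$. So the points $y$ that correspond to one small ball lie in an unstable disc of bounded radius. The preimage of this disc under $G_r$ has volume at most $C/\inf\Jac^u_r$.

\emph{Step 3. Conclusion.} The outer measure in the statement is at most
$$\exp\Big(r\big[(2+\delta)h(\F)+c(\kappa)+C\eps-\chi+o(1)\big]\Big)\qquad(r\to\infty).$$
Choose $\kappa$ so that $(2+\delta)h(\F)+c(\kappa)<\chi$, and then take $\eps$ small.
\end{proof}

\section{Minimal sets of the unstable foliation}\label{s:minimal}

Let $Y\subset\hM$ be a minimal set of $\W^u$. We first show that $Y$ is invariant under the flow, for which one branch point suffices. We then show that $Y$ is invariant under $v\mapsto-v$, using that branch points occur with positive frequency. Throughout this section $\G_k=D_r$ for all $k$.

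\subsection{Invariance under the flow}

\begin{proposition}\label{p:flow}
We have $G_\lambda Y=Y$ for every $\lambda$.
\end{proposition}

\begin{proof}
The sets $G_\lambda Y$ are minimal for $\W^u$, so any two of them are equal or disjoint. If the statement fails, there are $\lambda,\eta>0$ with $\dist(Y,G_{\pm\lambda}Y)\geq\eta$. We choose, in this order, a large number $\ell$, a small $\eps$ and a large $r$.

Take $w\in G_{-r}Y$, so that $D_r\subset Y$. By Proposition \ref{p:branching} some $y\in D_r$ branches at more than $\kappa r$ times. So it branches, with a companion $y'$, at a time $k$ such that
$$\kappa r/3\leq k\leq(1-\kappa/3)r.$$
The map $\psi=\varphi_{y'}^{-1}\circ\varphi_y$ is an $(R',C\eps)$-shadowing from $\pr\,y$ to $\pr\,y'$, where $R'=e^{-C\eps}R$. The vectors $y$ and $y'$ lie on the same unstable leaf, so they have the same Busemann function $\beta$. In particular $\beta(\pr\,y)=\beta(\psi(\pr\,y))=0$.

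\emph{Step 1. No point $q\in B(\pr\,y,R')$ satisfies $\beta(q)=0$ and $|\beta(\psi q)|=\lambda$.} Suppose that $q$ is such a point. We first find a point $z$ in the domain of $\psi$ with
$$d(q,z)\geq\ell,\qquad\beta(z)\leq0,\qquad\beta(\psi z)\leq0.$$
If $d(q,\pr\,y)\geq\ell$, take $z=\pr\,y$. Otherwise take $z=\pr\, G_{-2\ell}y$, for which the first two conditions are clear. The geodesics $\sigma_y$ and $\sigma_{y'}$ stay within $1$ of each other up to time $k$, and $k>3\ell$. By \eqref{e:axis}, the point $\psi z$ is within $2$ of some point $\pr\, G_{-t}y'$ with $t\geq\ell$. This gives the third condition.

Apply Lemma \ref{l:comparison}(1) to the pair $(q,z)$ and to the pair $(\psi q,\psi z)$. The segment $[q,z]$ leaves $q$ at an angle at most $\alpha$ from $-\nabla\beta(q)$, and $[\psi q,\psi z]$ leaves $\psi q$ at an angle at most $\alpha$ from $-\nabla\beta(\psi q)$. Here $\alpha\to0$ as $\ell\to\infty$. By Lemma \ref{l:shadowing}(1), the angle between $\psi_*\nabla\beta(q)$ and $\nabla\beta(\psi q)$ is at most $2\alpha+C\eps$. Since $\psi$ is a shadowing, we get
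$$\dist\big(\nabla\beta(q),\nabla\beta(\psi q)\big)<\eta$$
for large $\ell$ and small $\eps$. But by \eqref{e:gradient} the first vector lies in $Y$ and the second lies in $G_{\pm\lambda}Y$. This is a contradiction.

\emph{Step 2. The two backward orbits cannot separate.} The horosphere $\{\beta=0\}$ is connected and unbounded. Follow a path in it from $\pr\,y$, up to the first point $q$ with $d(\pr\,y,q)=R'-1$. By Step 1 and continuity, $|\beta(\psi q)|<\lambda$. For small $\eps$ and large $r$, the two numbers
$$\tfrac12d(\pr\,y,q),\qquad\tfrac12\big(d(\pr\,y',\psi q)-\beta(\psi q)\big)$$
both exceed $(1+\delta/4)r$.

Put $x=\pr\, G_{-r}y$. By Lemma \ref{l:comparison}(2), $x$ is within $C$ of $[\pr\,y,q]$. So $\psi x$ is within $C$ of a point of $[\pr\,y',\psi q]$ whose distance to $\pr\,y'$ is at most $e^{C\eps}r+C<(1+\delta/4)r$. By Lemma \ref{l:comparison}(2) again, $\psi x$ is within $C$ of $\pr\, G_{-t}y'$ for some $t\leq2r$.

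Now apply $\varphi_{y'}$. The point $\varphi_y(x)$ is within $C$ of the geodesic $\sigma_{y'}$. It is also within $C\eps$ of $\sigma_y(s)$, where $s=s_y(r)$. Hence $d(\sigma_y(s),\sigma_{y'}(s))\leq C$. However, this distance exceeds $1$ at time $k+1$, and $s-k\geq\kappa r/6$ for small $\eps$. For large $r$ this contradicts Lemma \ref{l:comparison}(3).
\end{proof}

\subsection{Saturation by the leaves}\label{s:saturation}

We now know that $Y$ is $\W^{cu}$-saturated. Call a pair $u,u'$ of vectors of the same $T^1\tL$ a \emph{fork} if
\begin{equation}\label{e:fork}
d(\pr\,u,\pr\,u')\leq1\qquad\text{and}\qquad d(\pr\, G_{-T}u,\pr\, G_{-T}u')\geq2.
\end{equation}
Up to deck transformations, the forks form a compact space. Let $E$ be the compact set of those $u\in Y$ which belong to a fork $(u,u')$ with $u'\in Y$, and put $\widehat E=\bigcup_{|s|\leq1}G_sE$.

\begin{lemma}\label{l:forks}
There is an ergodic Gibbs $u$-state $\mu$, carried by $Y$, with $\mu(\widehat E)>0$.
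\end{lemma}

\begin{proof}
Fix $w\in Y$ and let $D=D(w)$. Let $\mu$ be an accumulation point of the measures $\mu_r=\frac1r\int_0^rG_{s*}\Leb_D\,ds$, with $r$ an integer. By Theorem \ref{t:alvarez} it is a Gibbs $u$-state, and it is carried by $Y$. Let $\mathcal V$ be a closed neighbourhood of $\widehat E$.

Suppose that $y\in D_r$ branches at time $k$ with the companion $y'$. Then $u=-\dot\sigma_y(k)$ and $u'=-\dot\sigma_{y'}(k)$ form a fork. Put $t_k=s_y^{-1}(k)$. By \eqref{e:axis}, the vector $u$ is close in $\hM$ to $G_{-t_k}y\in Y$. Likewise $u'$ is close to a vector of the orbit of $y'$, which lies in $Y$. The errors tend to $0$ with $\eps$, uniformly. By compactness of the space of forks, $G_{-t_k}y$ is then as close to $E$ as we wish. So, for small $\eps$,
$$G_{-t_k+s}\,y\in\mathcal V\qquad\text{for }|s|\leq1.$$

The times $t_k$ are at least $1/2$ apart and at most $e^{C\eps}r$. Hence, if $\#K(y)>\kappa r$, the orbit of $G_{-r}y$ spends a time at least $\kappa r/4$ in $\mathcal V$ during $[0,r]$, provided $\eps$ is small and $r$ is large. Proposition \ref{p:branching} gives $\mu_r(\mathcal V)\geq\kappa/8$ for all large $r$, and so $\mu(\mathcal V)\geq\kappa/8$.

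The constant $\kappa$ does not depend on $\mathcal V$. Therefore $\mu(\widehat E)\geq\kappa/8$, and we pass to an ergodic component.
\end{proof}

\paragraph{End of the proof of Theorem \ref{t:hedlund}.}
Let $(u,u')$ be a fork. The angle at $\pr\,u$ between the centers of $u$ and $u'$ is at least some constant $\theta>0$. Indeed, the ray from $\pr\,u$ to the center of $u'$ stays within $1$ of the backward orbit of $u'$. If the angle were very small, this ray would also stay within $1/2$ of the backward orbit of $u$ up to time $T$, contradicting \eqref{e:fork}.

Let $\mu$ be given by Lemma \ref{l:forks}. For $\mu$-almost every $v$ there are times $t_n\to\infty$ with $G_{t_n}v\in E$. Let $\xi_n$ be the center of the second vector of the corresponding fork. Seen from $\pr\, G_{t_n}v$, the points $\xi_n$ and $\pr\,v$ make an angle at least $\theta$. So the ray from $\pr\,v$ to $\xi_n$ passes within a bounded distance of $\pr\, G_{t_n}v$, and $\xi_n\to v^+$.

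Since $Y$ is $\W^{cu}$-saturated, it contains the vector based at $\pr\,v$ with center $\xi_n$. These vectors converge to $-v$, so $-v\in Y$. The support of $\mu$ is $\W^u$-saturated, hence equal to $Y$. We conclude that $-Y=Y$.

The map $v\mapsto-v$ exchanges $\W^u$ and $\W^s$. So $Y$ is saturated by both $\W^{cu}$ and $\W^s$. By the local product structure, $Y$ meets the unit tangent bundle of each leaf in an open and closed subset. Thus $Y$ is the unit tangent bundle of a compact $\F$-saturated set, which is minimal because $Y$ is.

Conversely, the unit tangent bundle of a minimal set of $\F$ contains a minimal set of $\W^u$. By what precedes, the two are equal.\hfill$\square$

\section{Invariance of $u$-measures}\label{s:measures}

In this section $M=(X\times\Omega)/\Gamma$ is a suspension. We write $[v,\omega]$ for the point of $\hM$ defined by $v\in T^1X$ and $\omega\in\Omega$.

\subsection{Extremal $u$-measures}\label{s:umeasures}

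A \emph{$u$-measure} is a probability measure with Lebesgue disintegration along $\W^u$ whose local densities satisfy \eqref{e:density}. The Gibbs $u$-states are the invariant $u$-measures. We use three standard consequences of bounded distortion. They come from the proof of Theorem \ref{t:alvarez} in \cite[\S7.2]{Al}, where the time average only serves to obtain invariance.
\begin{itemize}
\item[(U1)] The $u$-measures form a compact convex set, which is preserved by the flow.
\item[(U2)] Let $\nu_n$ be probability measures on unstable discs of a fixed radius, with uniformly bounded and equicontinuous densities. If $t_n\to\infty$, then every accumulation point of $G_{t_n*}\nu_n$ is a $u$-measure.
\item[(U3)] Let $\nu_v$ be the normalized volume on the unstable disc $W^u_\rho(v)$ of radius $\rho$. There is a constant $C_\rho$ such that $\int\nu_v\,dm(v)\leq C_\rho\,m$ for every $u$-measure $m$.
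\end{itemize}

By the Krein--Milman theorem, it is enough to show that every extremal $u$-measure $\mu$ is invariant. We fix such a measure. Note that
\begin{equation}\label{e:dominated}
\text{every $u$-measure $m$ with $m\leq A\mu$ for some $A>1$ is equal to $\mu$,}
\end{equation}
since $(A\mu-m)/(A-1)$ is again a $u$-measure.

\begin{lemma}\label{l:generic}
For every $\rho>0$, the measure $G_{t*}\nu_{G_{-t}y}$ converges to $\mu$ as $t\to\infty$, in probability with respect to $d\mu(y)$.
\end{lemma}

\begin{proof}
Consider an accumulation point of the laws of these random measures. By (U2) it is carried by the set of $u$-measures. By (U3), applied to $G_{-t*}\mu$, its barycenter is at most $C_\rho\mu$. So the barycenter is $\mu$, by \eqref{e:dominated}. Since $\mu$ is extremal, the limit law is the Dirac mass at $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{t:measures}}

\paragraph{The time shift of a fork.}
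Let $(v,v')$ be a fork in $T^1X$ with $v'\in W^s(v)$. The centers $v^-$ and $v'^-$ are distinct. For $p\in W^u(v)$ with $p^+\neq v'^-$, let $\hh(p)\in W^u(v')$ be the vector with the same forward endpoint. Define $\tau(p)$ by
$$G_{\tau(p)}\hh(p)\in W^s(p).$$
The function $\tau$ is continuous and $\tau(v)=0$. Moreover $|\tau(p)|\to\infty$ when $p^+$ tends to $v^-$ or to $v'^-$. So there is a path in $W^u(v)$, starting at $v$, along which $|\tau|$ comes to exceed $1$.

These forks form a compact set modulo $\Gamma$. We can therefore fix $\rho$ so that, for each of them, some such path lies in $W^u_{\rho-1}(v)$ and has its image under $\hh$ in $W^u_{\rho-1}(v')$. From now on $\nu_v$ refers to this radius.

\paragraph{Finding forks that equidistribute.}
Fix a metric defining the weak$^*$ topology. Let $\eta,\eps>0$ be small, and let $\G_k$ be the set of $y$ such that $G_{k*}\nu_{G_{-k}y}$ is within $\eta$ of $\mu$. By Lemma \ref{l:generic},
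$$\int\#\{k<r:\ y\notin\G_k\}\,d\mu(y)=o(r).$$
Apply (U3) to the $u$-measure $G_{-r*}\mu$ and to the small discs $D(w)$. For large $r$ we find $w$ such that, for at least half of the points of $D(w)$, the image $y$ under $G_r$ lies outside $\G_k$ for at most $\kappa r/3$ values of $k$. By Proposition \ref{p:branching}, one of these points $y$ branches at a time $k\geq\kappa r/3$, with a companion $y'$. By definition, both $y$ and $y'$ lie in $\G_k$.

In a suspension, a shadowing moves the projection to $B$ of each vector only slightly. So it is uniformly close to an element of $\Gamma$, with an error that tends to $0$ with $\eps$. Applying these elements, we may write $G_{-k}y=[v,\omega]$ and $G_{-k}y'=[v',\omega']$ so that the following holds, up to errors that tend to $0$ with $\eps$.
\begin{itemize}
\item The pair $(v,v')$ is a fork, and $G_kv$ and $G_kv'$ are based at the same point $x_0\in X$.
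\item The points $[u,\omega]$ and $[u,\omega']$ coincide for every vector $u$ based in $B(x_0,R-1)$.
\end{itemize}

Now let $\eta,\eps\to0$ and $r\to\infty$. We obtain sequences $v_n,v'_n,\omega_n,\omega'_n$ and $k_n\to\infty$. After translating by $\Gamma$ and passing to a subsequence, $(v_n,v'_n)$ converges to a fork $(v,v')$ with $v'\in W^s(v)$. Furthermore,
\begin{equation}\label{e:both}
G_{k_n*}\nu_{[v_n,\omega_n]}\to\mu\qquad\text{and}\qquad G_{k_n*}\nu_{[v'_n,\omega'_n]}\to\mu.
\end{equation}

\paragraph{End of the proof.}
Let $\lambda$ be a value taken by $\tau$ along the path chosen for $(v,v')$, and let $\zeta>0$. Define $\hh_n$ and $\tau_n$ for the pair $(v_n,v_n')$ as above. They converge locally uniformly to $\hh$ and $\tau$. So we can choose probability measures $m_n$ on $W^u_\rho(v_n)$, with uniformly bounded and equicontinuous densities, such that on the support of $m_n$ we have $|\tau_n-\lambda|<\zeta$ and $\hh_n$ takes values in $W^u_\rho(v'_n)$.

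Center-stable holonomies are absolutely continuous, with uniformly H\"older Jacobians on compact sets \cite[Theorem 3.8]{Al}. Hence the measures $m'_n=\hh_{n*}m_n$ also have uniformly bounded and equicontinuous densities. We place $m_n$ in the leaf of $\omega_n$ and $m_n'$ in the leaf of $\omega'_n$. By (U2), \eqref{e:both} and \eqref{e:dominated}, both $G_{k_n*}m_n$ and $G_{k_n*}m_n'$ converge to $\mu$.

For $p$ in the support of $m_n$, the vectors $G_{k_n}p$ and $G_{k_n+\tau_n(p)}\hh_n(p)$ are exponentially close in $T^1X$. Their base points are within $2k_n+O(1)<R-1$ of $x_0$. Consequently
$$\dist\Big([G_{k_n}p,\omega_n],\ G_{\tau_n(p)}[G_{k_n}\hh_n(p),\omega'_n]\Big)\longrightarrow0,$$
uniformly in $p$. Letting $n\to\infty$ and then $\zeta\to0$, we find $\mu=G_{\lambda*}\mu$. The values $\lambda$ fill an interval, so $\mu$ is invariant under the flow.

The last assertion of the theorem follows from (U2).\hfill$\square$

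\section{Generic unstable leaves}\label{s:transitive}

We prove Theorem \ref{t:transitive}. No hypothesis is made on the entropy.

Say that $y\in\hM$ is \emph{recurrent} if there are vectors $y_n$ which go to infinity in the lifted unstable leaf of $y$ and converge to $y$ in $\hM$. Let $Y$ be a minimal set of $\W^u$ and let $y\in Y$. The limits in $\hM$ of sequences going to infinity in the lifted leaf of $y$ form a nonempty compact saturated subset of $Y$. So this set is $Y$, and $y$ is recurrent. The same applies to each $G_tY$. Since $\W^{cu}$ is minimal, recurrent vectors are dense.

Let $O$ be a nonempty open $\W^u$-saturated set, let $y\in O$ be recurrent, and let $\lambda\in\mathbb R$. Put $x=\pr\,y$ and $x_n=\pr\,y_n$. As $\xi$ ranges over the sphere at infinity, which is connected, the difference of the Busemann function of $\xi$ between $x_n$ and $x$ takes every value in $[-d(x,x_n),d(x,x_n)]$. For large $n$, choose $\xi_n$ for which this difference is $\lambda$. Let $y'_n$ and $y''_n$ be the vectors with center $\xi_n$ based at $x$ and at $x_n$. By \eqref{e:gradient}, $y''_n\in G_\lambda W^u(y'_n)$.

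By Lemma \ref{l:comparison}(1), the directions from $x$ to $y^-$ and to $\xi_n$ are both close to the direction from $x$ to $x_n$. Hence $y'_n\to y$. In the same way, the angle between $y''_n$ and $y_n$ tends to $0$, so $y''_n\to y$ in $\hM$. For large $n$ we have $y'_n\in O$, and therefore $y''_n\in G_\lambda O$. Thus $y\in\overline{G_\lambda O}$.

It follows that $\overline O\subset G_\lambda\overline O$ for every $\lambda$. So $\overline O$ is $\W^{cu}$-saturated, and equals $\hM$. Apply this to the saturations of the members of a countable basis of open sets. The intersection of these dense open sets is residual, and consists of vectors whose unstable leaf is dense.\hfill$\square$

\section{A lamination whose unstable foliation is not minimal}\label{s:example}

We prove Theorem \ref{t:example}. The idea is to mark larger and larger pieces of a horosphere, periodically and very sparsely. In the limit an entire horosphere is marked. A geodesic crosses a horosphere quickly, so the flow does not notice the large pieces.

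\subsection{The construction}

\paragraph{A thin subset of the group.}
Let $X$ be the universal cover of $B$ and let $\Gamma=\pi_1(B)$. We identify $\Gamma$ with the orbit of a point $e\in X$, which represents the identity. Put $D_0=\diam B+1$. Fix a unit vector $v_*$ based at $e$, let $\beta=\beta_{v_*}$, and set
$$H=\{g\in\Gamma:\ |\beta(g)|\leq D_0\}.$$
Every point of the horosphere $\{\beta=0\}$ is within $D_0$ of $H$.

\begin{lemma}\label{l:thin}
Let $g\in\Gamma$ and $t>0$.
\begin{enumerate}
\item Every $x\in X$ is within $t+D_0+1$ of a point whose distance to $gH$ is greater than $t$.
\item Every geodesic spends a total time at most $C(t+1)$ within distance $t$ of $gH$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g=e$. For (1), follow the gradient line of $\beta$ through $x$ in a direction in which $|\beta|$ increases. For (2), recall that $\beta''\geq a(1-\beta'^2)$ along every unit speed geodesic. So $|\beta'|\leq1/2$ holds only on an interval of bounded length. On each of the two complementary intervals, the time spent in $\{|\beta|\leq t+D_0\}$ is at most $4(t+D_0)$.
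\end{proof}

\paragraph{The scales.}
Put $r_n=2nD_0$ and $P_n=H\cap B(e,r_n)$. We define numbers $\rho_n,\delta_n,\Delta_n$ and a decreasing sequence of normal subgroups $\Gamma_n$ of finite index. Start with $\Gamma_0=\Gamma$, $\delta_0=\diam B$ and $\Delta_0=0$. Given step $n$, set
\begin{equation}\label{e:scales}
\rho_{n+1}=10^{n+2}(r_{n+1}+\Delta_n+\delta_n+D_0),\qquad\Delta_{n+1}=\Delta_n+\rho_{n+1}+2r_{n+1}.
\end{equation}
By residual finiteness, choose $\Gamma_{n+1}\subset\Gamma_n$ with no nontrivial element within $\rho_{n+1}+2r_{n+1}$ of $e$. Put $\delta_{n+1}=\diam(X/\Gamma_{n+1})$. Every coset of $\Gamma_n$ is then $\delta_n$-dense in $X$.

Let $Z=\varprojlim\Gamma/\Gamma_n$. A point $z\in Z$ is a decreasing sequence of cosets $z_n$, and $\Gamma$ acts on $Z$ by left multiplication.

\paragraph{The marked sets.}
Let $z\in Z$. Its \emph{pieces of level $n$} are the sets $gP_n$ with $g\in z_n$. Given $N\geq1$, we decide which pieces are \emph{kept at stage $N$}, by descending induction on $n=N,\dots,1$. A piece of level $n$ is kept if its distance to every kept piece of higher level is greater than $\rho_n$. In particular all pieces of level $N$ are kept.

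Let $S_N(z)\subset\Gamma$ be the union of the kept pieces, and let $T_{N,n}(z)$ be the union of those of level greater than $n$. The set $S_N(z)$ depends only on $z_N$, and $S_N(\gamma z)=\gamma S_N(z)$ for $\gamma\in\Gamma$.

\begin{lemma}\label{l:local}
Let $N>n\geq0$, $z\in Z$ and $x\in X$.
\begin{enumerate}
\item Two distinct kept pieces of level greater than $n$ are more than $\rho_{n+1}$ apart.
\item If $0<t\leq r_{n+1}+\Delta_n+\delta_n$, then some point within $t+D_0+1$ of $x$ is at distance greater than $t$ from $T_{N,n}(z)$.
\item If $n\geq1$ and $T_{N,n}(z)$ does not meet $B(x,r_n+\Delta_n)$, then $S_N(z)$ and $S_n(z)$ coincide in $B(x,r_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For pieces of different levels, (1) is the rule of the construction. For pieces of the same level, it follows from the choice of the subgroups.

By (1) and \eqref{e:scales}, the ball $B(x,2t+D_0+1)$ meets at most one piece of $T_{N,n}(z)$. This piece lies in a translate of $H$, so Lemma \ref{l:thin}(1) gives (2).

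For (3), we show by descending induction on $k\leq n$ that a piece of level $k$ which meets $B(x,r_n+\Delta_{k-1})$ is kept at stage $N$ if and only if it is kept at stage $n$. Any piece within $\rho_k$ of it meets $B(x,r_n+\Delta_k)$. If that piece has level greater than $n$, it is not kept, by hypothesis. If it has level $j$ with $k<j\leq n$, then it meets $B(x,r_n+\Delta_{j-1})$, and the induction hypothesis applies to it. So the rule gives the same answer at both stages.
\end{proof}

\paragraph{The Cantor set.}
Identify subsets of $\Gamma$ with points of $\{0,1\}^\Gamma$. In $Z\times\{0,1\}^\Gamma$, put
$$\Omega_N=\{(z,S_N(z)):\ z\in Z\},\qquad\Omega=\bigcap_{n\geq1}\overline{\bigcup_{N\geq n}\Omega_N}.$$
These sets are compact and $\Gamma$-invariant. By a \emph{cylinder of order $k$} we mean a set obtained by prescribing $z_k$ and $S\cap B(e,r_k)$. Cylinders are open and closed, and they form a basis of the topology.

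\begin{proposition}\label{p:minimal}
If a cylinder of order $k$ meets $\Omega_n$ for some $n\geq k$, then it meets every $\Gamma$-orbit in $\Omega$. In particular, $\Omega$ is minimal.
\end{proposition}

\begin{proof}
Let $O$ be the cylinder, and let $(z',S_n(z'))\in O$. Take $N>n$ and $z\in Z$, and put $t=r_n+\Delta_n+\delta_n$. By Lemma \ref{l:local}(2), there is a point $x$ within $t+D_0+1$ of $e$ and at distance greater than $t$ from $T_{N,n}(z)$.

The elements $\gamma$ with $\gamma^{-1}z_n=z'_n$ form a coset of $\Gamma_n$. Choose one within $\delta_n$ of $x$. By Lemma \ref{l:local}(3), the sets $S_N(z)$ and $S_n(z)$ coincide in $B(\gamma,r_n)$. Since $\gamma^{-1}S_n(z)=S_n(z')$, we get $\gamma^{-1}(z,S_N(z))\in O$.

The element $\gamma$ lies in a finite set which depends neither on $N$ nor on $z$. As $O$ is closed, every point of $\Omega$ also has a translate in $O$. Finally, a cylinder that meets $\Omega$ meets $\Omega_n$ for arbitrarily large $n$. So every orbit is dense.
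\end{proof}

The set $\Omega$ is minimal, totally disconnected, and projects onto the infinite set $Z$. So it is a Cantor set. The Haar measure of $Z$ gives an invariant probability measure on each $\Omega_N$. Any accumulation point of these measures is an invariant probability measure on $\Omega$, and it has full support by minimality.

\subsection{The dynamics of the suspension}

Let $M=(X\times\Omega)/\Gamma$. Its unit tangent bundle $\hM$ projects to $\hM_Z=(T^1X\times Z)/\Gamma$, the inverse limit of the unit tangent bundles of the finite covers $X/\Gamma_n$.

\begin{proposition}\label{p:invisible}
The projection $\hM\to\hM_Z$ induces a bijection between the sets of $G_t$-invariant probability measures.
\end{proposition}

\begin{proof}
Every invariant measure on $\hM_Z$ has an invariant lift, by compactness and time averaging. It remains to prove injectivity. Let $\mathcal B_n$ be the set of points $[v,(z,S)]$ such that $S$ and $S_n(z)$ differ in $B(\pr\,v,r_n)$.

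Consider a geodesic segment of length $\rho_{n+1}/2$, and suppose first that $S=S_N(z)$ with $N>n$. By Lemma \ref{l:local}(1), at most one piece of $T_{N,n}(z)$ comes within $r_n+\Delta_n$ of the segment. By Lemmas \ref{l:local}(3) and \ref{l:thin}(2), the segment spends a time at most $C(r_n+\Delta_n+1)$ in $\mathcal B_n$. This time depends only on $z_n$ and on a finite part of $S$. So the same bound holds for every $(z,S)\in\Omega$.

By \eqref{e:scales}, every invariant probability measure $\mu$ on $\hM$ therefore satisfies $\mu(\mathcal B_n)\leq C10^{-n}$. By the Borel--Cantelli lemma, $S=\lim_nS_n(z)$ at $\mu$-almost every point. Thus all invariant measures are carried by the graph of one Borel map, and each is determined by its projection.
\end{proof}

\paragraph{End of the proof of Theorem \ref{t:example}.}
A Gibbs $u$-state on $\hM$ projects to a Gibbs $u$-state on each $T^1(X/\Gamma_n)$. This projection is the Liouville measure, which is the unique Gibbs $u$-state of the geodesic flow of a closed negatively curved manifold \cite{BR}. So all Gibbs $u$-states have the same image in $\hM_Z$. By Proposition \ref{p:invisible} there is only one. It must be the product of the Liouville measure with the invariant measure on $\Omega$ found above. This proves (1).

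Every nonempty compact $\W^{cu}$-saturated set carries a Gibbs $u$-state, so (1) implies (2).

For (3), consider the compact set
$$K=\{[v,(z,S)]\in\hM:\ d(\pr\,v,S)\leq D_0\}.$$
Let $z_*\in Z$ be the identity element. The piece $P_N$ is kept at stage $N$, so $P_N\subset S_N(z_*)$. An accumulation point $\omega_*=(z_*,S_*)\in\Omega$ of this sequence satisfies $H\subset S_*$. Hence $K$ contains the whole unstable leaf of $[v_*,\omega_*]$.

On the other hand, apply Lemma \ref{l:local}(2) with $N=1$, $n=0$ and $t=r_1+\delta_0$. It gives $g\in\Gamma$ such that $S_1(z_*)$ misses $B(g,r_1)$. So some point of $\Omega_1$ has no mark in $B(e,r_1)$. By Proposition \ref{p:minimal}, the same is true of some point of $\Omega$. Since $r_1>D_0$, we get $K\neq\hM$. The unstable leaf of $[v_*,\omega_*]$ is therefore not dense.

Finally, push forward by $G_t$ the normalized volume of the unit unstable disc centered at $G_{-t}[v_*,\omega_*]$. These measures are carried by $K$, and by (U2) they accumulate on a $u$-measure. This $u$-measure does not have full support, so it is not the Gibbs $u$-state.\hfill$\square$

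\end{document}
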